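# A short constructive proof of Lorenzen's consistency theorem for ramified type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzen proved constructively that ramified type theory, with comprehension, extensionality and infinity, is contained in a cut-free infinitary calculus and is therefore consistent. We give a proof that never analyses or transforms an infinite derivation. One well-founded relation replaces all connectives and quantifiers, and a one-clause definition along this relation does the work of cut elimination. A variant, based on a calculus with a single rule, uses only the inductive definitions that Lorenzen allowed himself.

## 1. Introduction

The main theorem of Lorenzen's *Investigations* [L, §§5–7] compares two calculi, both recalled in §2. The *deductive calculus* **D** is classical ramified type theory without reducibility. The *inductive calculus* **I** has an ω-rule and no cut rule.

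**Theorem (Lorenzen).** *Every theorem of* **D** *is a theorem of* **I***, and* **D** *is consistent.*

It is essential that the proof be constructive. All reasoning below is intuitionistic, and no lemma of [L] and no cut-elimination or completeness theorem is assumed.

### Previous proofs

Fitch [F] proved consistency by a truth definition that uses excluded middle; see [CLN] for the history. Palmgren [P] models an intuitionistic ramified theory in type theory with infinitely many universes. Neither gives the embedding in **I**.

Lorenzen proves six auxiliary rules by induction on infinite derivations. For cut, this induction is nested in an induction on formulas and is doubled in the base case. The shortest syntactic route I know is the method of Schütte [S] and Tait [T]; see [Fr] for a modern account. It still needs an inversion lemma, a reduction lemma and an elimination argument.

For other calculi, Maehara [M], Okada [O] and Avigad [Av] gave constructive semantic proofs of cut elimination; see also [Ar, Te]. Maehara's proof, as presented in [Ar], constructs a complete Boolean algebra, verifies a semivaluation connective by connective, and turns it into a model.

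### What is new

The theorem is Lorenzen's, and the operation $U\mapsto U^\perp$ of §4 is that of Maehara and Okada. Reading a formula through the possible attacks on it is familiar from dialogue games [C]. The contribution is the resulting proof, in §§3–5, which to my knowledge is new.

- Compared with the syntactic proofs, it has no inversion, substitution or reduction lemma for derivations. The embedding uses only that **I** is *closed* under its rules.
- Compared with the semantic proofs, it has no Boolean algebra to verify and no semivaluation. Its central induction has no atomic case and no cases for connectives.
- For consistency alone, infinite derivations disappear altogether: "provable" may be read as "non-empty".

Section 4 defines predicates by recursion, which Lorenzen does not do. Section 6 gives an optional replacement for that one step within his own means. Section 7 deduces cut admissibility and the underivability of reducibility. The latter keeps extensionality, which [L, §8] replaces by identity axioms. The lattice theory of [L, §§1–4] is not needed and is not treated.

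## 2. The two calculi

*Orders* are the ordinals below a fixed constructive ordinal. The type $0$ has order $0$. If $\tau_1,\dots,\tau_n$ have orders below $\nu$, then $\nu(\tau_1\dots\tau_n)$ is a type of order $\nu$.

*Terms* are typed variables and *constants*. The constants of type $0$ are the numerals $1,2,\dots$. Those of type $\nu(\tau_1\dots\tau_n)$ are the *abstracts* $\lambda\vec x.B$, where $x_i$ has type $\tau_i$ and every variable and constant in the formula $B$ has order below $\nu$. An abstract may have free variables.

*Prime formulas* are $s>t$, with $s,t$ of type $0$, and well-typed applications $h\vec t$. We call $h$ the *head*. Formulas are built from prime formulas by $\land,\lor,\neg,\forall,\exists$. We abbreviate $\neg A\lor B$ by $A\to B$, and define $\leftrightarrow$ as usual. We write $\top$ for $2>1$ and $\bot$ for $1>1$. A sentence $m>n$ is *numerical*.

We allow vacuous binding and rename bound variables freely. Every type has a closed term. When speaking of subformulas and heads, we do not look inside abstracts.

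**The calculus D** derives pairs $A\preccurlyeq B$. Its formulas are built from $\top$, $\bot$ and applications of variables to variables. Its logical axioms are $A\preccurlyeq A$, $\bot\preccurlyeq A$ and $A\preccurlyeq\top$. Its rules are transitivity and the following, together with their duals (exchange the two sides, $\land$ with $\lor$, and $\forall$ with $\exists$).

- From $A\preccurlyeq B$ infer $A\land C\preccurlyeq B$ and $C\land A\preccurlyeq B$.
- From $A\preccurlyeq B$ and $A\preccurlyeq C$ infer $A\preccurlyeq B\land C$.
- From $A\land C\preccurlyeq B$ infer $A\preccurlyeq B\lor\neg C$.
- From $A\preccurlyeq\forall x\,C(x)$ infer $A\preccurlyeq C(p)$, and conversely if the variable $p$ is not free in the conclusion.

It has three further kinds of axiom.

- *Comprehension:* $\top\preccurlyeq\exists z\forall\vec x\,(z\vec x\leftrightarrow C(\vec x))$. Here $z$ has order $\nu$ and does not occur in $C$. The variables of $C$ have order at most $\nu$, and its bound variables have order below $\nu$.
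- *Extensionality:* $\forall\vec x\,(p\vec x\leftrightarrow q\vec x)\preccurlyeq C(p)\to C(q)$.
- *Infinity:* for $r$ of type $1(00)$,
$$\top\preccurlyeq\exists r\,\big(\forall x\,\neg rxx\ \land\ \forall x\exists y\,rxy\ \land\ \forall xyz\,(rxy\land ryz\to rxz)\big).$$

Consistency means that $\top\preccurlyeq\bot$ is not derivable.

**The calculus I** derives *sequents*, which we write as finite sets of signed formulas: $+A$ stands on the left and $-A$ on the right. Thus $A\preccurlyeq B$ is $\{+A,-B\}$. Commas denote unions, and $X^*$ is $X$ with the opposite sign.

The axioms are $-N$ for true numerical $N$ and $+N$ for false numerical $N$. The rules are weakening and the following, with the duals for $\lor$ and $\exists$.

- From $\Gamma,+A_i$ infer $\Gamma,+(A_1\land A_2)$. From $\Gamma,-A_1$ and $\Gamma,-A_2$ infer $\Gamma,-(A_1\land A_2)$.
- From $\Gamma,\pm A$ infer $\Gamma,\mp\neg A$.
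- From $\Gamma,+A(a)$, with $a$ a constant, infer $\Gamma,+\forall x\,A(x)$. From $\Gamma,-A(p)$ infer $\Gamma,-\forall x\,A(x)$ if $p$ is not free in the conclusion.
- *ω-rule:* from $\Gamma(a)$ for all constants $a$ of the type of $p$, infer $\Gamma(p)$.
- *Rule of constants:* from $\Gamma/a$ infer $\Gamma$. Here $a=\lambda\vec x.B(\vec x)$, and $\Gamma/a$ results from replacing each prime subformula $a\vec t$ by $B(\vec t)$.

Lorenzen writes the left side as a conjunction and the right side as a disjunction. His structure rules and weakening give the set notation and the one-premiss rules for $\land$ and $\lor$. From now on, *provable* means derivable in **I**.

## 3. One relation for all connectives

### Unfolding

Give $s>t$ the *rank* $(0,0)$, and give $h\vec t$ the rank $(\nu,0)$, where $\nu$ is the order of $h$. A compound formula has rank $(\nu,k+1)$ if the largest rank of an immediate subformula is $(\nu,k)$. Ranks are ordered lexicographically. Induction on rank is thus induction on orders with a subsidiary induction on numbers, as in [L, §6].

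Substitution preserves rank. By the restriction on abstracts, $B(\vec t)$ has lower rank than $(\lambda\vec x.B)\vec t$. We can therefore define the *unfolding* $A^\circ$ by recursion on rank:
$$((\lambda\vec x.B)\vec t\,)^\circ=B(\vec t)^\circ\quad\text{if }\lambda\vec x.B\text{ is closed};$$
other prime formulas are unchanged, and $^\circ$ commutes with connectives and quantifiers.

By induction on rank, $A^\circ$ has no closed head, its rank is at most that of $A$, and for every substitution $\sigma$,
$$(A^\circ\sigma)^\circ=(A\sigma)^\circ. \tag{1}$$
In the only nontrivial case of (1), $A=(\lambda\vec x.B)\vec t$ with closed head, and both sides equal $B(\vec t\sigma)^\circ$.

**Lemma 1.** *If $(\Gamma\sigma)^\circ$ is provable for every closed instance $\Gamma\sigma$, then $\Gamma$ is provable.*

*Proof.* First let $\Gamma$ be closed. If it has no closed head, then $\Gamma=\Gamma^\circ$. Otherwise take a closed head $a$ of greatest order. Passing to $\Gamma/a$ removes this head, introduces only heads of lower order, and preserves the unfolding. Induct on the greatest order of a closed head and the number of closed heads of that order, and apply the rule of constants.

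If $\Gamma$ is open, apply the ω-rule to a free variable of greatest order. Each premiss loses this variable and gains only variables of lower order, and its closed instances are instances of $\Gamma$. The same induction, now counting free variables, applies. ∎

### Objections

A *claim* is a signed sentence with no closed head. In particular, prime claims are numerical. We define the relation $Y\prec X$, read "$Y$ is an *objection* to $X$", by a table in which $t$ ranges over the closed terms of the type of $x$.

| $X$ | objections to $X$ |
|---|---|
| $+(A\land B)$ | $-A,\ -B$ |
| $-(A\lor B)$ | $+A,\ +B$ |
| $+\neg A$ | $+A$ |
| $+\forall x\,A(x)$ | all $-A(t)^\circ$ |
| $-\exists x\,A(x)$ | all $+A(t)^\circ$ |
| $+N$ for true numerical $N$; $-N$ for false numerical $N$ | none |

Exactly one of $X$ and $X^*$ is listed in the left column. If $X$ is listed, we declare $X$ to be the only objection to $X^*$.

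Objections to listed claims have lower rank, so induction and recursion along $\prec$ are available. For every finite set $\Gamma$ of claims and every claim $X$:

**(R1)** If $Y\prec X$ and $\Gamma,Y^*$ is provable, then $\Gamma,X$ is provable.

**(R2)** If $\Gamma,Y$ is provable for all $Y\prec X$, then $\Gamma,X^*$ is provable.

For unlisted $X$ these are tautologies. For listed $X$ they are the weakened axioms and the logical rules of **I**. In the quantifier cases, Lemma 1 first supplies the premiss containing $A(t)$ or $A(p)$.

## 4. The central lemma

Here $\Gamma,\Delta,\Theta$ range over finite sets of claims. We use nothing about provability except weakening, (R1) and (R2).

**Lemma 2.** *There is a property of finite sets of claims, called validity, such that:*

- **(V1)** *$\{X,X^*\}$ is valid, and supersets of valid sets are valid;*
- **(V2)** *if $\Gamma,X$ and $\Gamma,X^*$ are valid, so is $\Gamma$;*
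- **(V3)** *$\Gamma,X^*$ is valid if and only if $\Gamma,Y$ is valid for all $Y\prec X$;*
- **(V4)** *every valid set is provable.*

*Proof.* For a family $U$ of finite sets of claims, put
$$U^\perp=\{\Delta:\ \Delta,\Theta\text{ is provable for every }\Theta\in U\}.$$
This family is closed under supersets. Since $^\perp$ reverses inclusions and $U\subseteq U^{\perp\perp}$, we have $U^{\perp\perp\perp}=U^\perp$. Define, by recursion along $\prec$,
$$[X]=\Big(\bigcup_{Y\prec X}[Y]\Big)^{\perp}. \tag{2}$$
For listed $X$ this gives $[X^*]=[X]^\perp$, and hence $[X^*]^\perp=[X]$. So for all $X$,
$$[X^*]=[X]^\perp,\qquad [X]=\bigcap_{Y\prec X}[Y^*].$$

Put $[\Gamma]=\{\Delta:\Delta\in[X]\text{ for all }X\in\Gamma\}$. Call $\Gamma$ *valid* if every member of $[\Gamma]$ is provable. Then
$$\Gamma,X\text{ is valid}\iff[\Gamma]\subseteq[X^*]. \tag{3}$$
From left to right: if $\Delta\in[\Gamma]$ and $\Theta\in[X]$, then $\Delta\cup\Theta$ lies in $[\Gamma,X]$ and is provable. From right to left: a member $\Delta$ of $[\Gamma,X]$ lies in both $[X]^\perp$ and $[X]$, so $\Delta=\Delta\cup\Delta$ is provable.

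Validity clearly passes to supersets. The rest of (V1) is (3) with $\Gamma=\{X^*\}$. For (V2), (3) gives $[\Gamma]=[\Gamma,X^*]$. For (V3), both sides say $[\Gamma]\subseteq[X]$.

For (V4), we show by induction along $\prec$ that
$$\{X\}\in[X],\qquad\text{and}\qquad\Delta,X^*\text{ is provable for all }\Delta\in[X].$$
If $Y\prec X$ and $\Theta\in[Y]$, then $\Theta,Y^*$ is provable by induction, and so is $\Theta,X$ by (R1). Hence $\{X\}\in[X]$. If $\Delta\in[X]$, then $\Delta,Y$ is provable for every $Y\prec X$, because $\{Y\}\in[Y]$. Hence $\Delta,X^*$ is provable by (R2).

By closure under supersets, $\Gamma\in[\Gamma]$. This gives (V4). ∎

Validity itself obeys (R2), by (V3). It also obeys (R1): for $Y\prec X$, the set $\{X,Y\}$ is valid by (V1) and (V3), and we can cut it against $\Gamma,Y^*$.

## 5. Proof of the theorem

Call an arbitrary sequent *valid* if the unfoldings of all its closed instances are valid. By (V4) and Lemma 1, **valid sequents are provable**. By (1), we may apply (V1)–(V3), (R1) and (R2) to compound sentences without first unfolding them.

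We show that every theorem of **D** is valid, working with closed instances throughout.

**Logic.** Validity includes the identity sequents and $\{-\top\}$, $\{+\bot\}$. It is closed under weakening, cut, (R1) and (R2). These include all rules of the classical propositional sequent calculus, so the logical axioms of **D** are valid and its propositional rules preserve validity. In transitivity, variables absent from the conclusion are instantiated arbitrarily.

By (V3), $\Gamma,-\forall x\,C(x)$ is valid exactly when all $\Gamma,-C(t)$ are valid, and dually for $\exists$. This gives the quantifier rules in both directions.

**Comprehension.** Substitute closed terms for the parameters of $C(\vec x)$. Every term of order $\nu$ in the result is a closed abstract. It occurs only as a head, since arguments have lower order than their heads. Unfolding removes these heads and introduces only terms of order below $\nu$.

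Thus $a=\lambda\vec x.C^\circ$ is a closed term of the type of $z$. By (1), $(a\vec t)^\circ=C(\vec t)^\circ$ for all closed $\vec t$. So $\{-(a\vec t\leftrightarrow C(\vec t))\}$ is valid by propositional logic. Apply (R2) for the quantifiers $\forall\vec x$, and (R1) with the witness $a$.

**Extensionality.** Let $a,b$ be closed abstracts of the type of $p$, and let $E$ be $\forall\vec x\,(a\vec x\leftrightarrow b\vec x)$. We show that
$$\{+E,\,+C(a),\,-C(b)\}\quad\text{and}\quad\{+E,\,+C(b),\,-C(a)\}$$
are valid for every formula $C(p)$ with no other free variable. Induct on the rank of $C$.

- If $C$ is numerical, use (V1).
- If $C=p\vec t$, the terms $\vec t$ have lower order than $p$, so they cannot contain $p$ and are closed. Instantiate $E$ at $\vec t$.
- If $C=(\lambda\vec y.B)\vec t$, apply the induction hypothesis to $B(\vec t)$. After substitution of $a$ or $b$ for $p$, it has the same unfolding as $C$.
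- If $C$ is compound, choose the sign so that $X(p)=\pm C(p)$ has a listed shape. Up to unfolding, the objections to $X(a)$ and $X(b)$ are $Y(a)$ and $Y(b)$, for the same signed formulas $Y(p)$ of lower rank. By induction each $\{+E,Y(a)^*,Y(b)\}$ is valid. Then (R1) gives $\{+E,X(a),Y(b)\}$, and (R2) gives $\{+E,X(a),X(b)^*\}$. Exchanging $a$ and $b$ gives the other sequent.

The axiom follows by propositional logic.

**Infinity.** Take the witness $\lambda xy.\,y>x$. By (V3), the axioms of **I** are valid. For all numerals $k,l,m$, these include $+(k>k)$, $-(k+1>k)$, and at least one of $+(l>k)$, $+(m>l)$, $-(m>k)$. Weakening, (R1) and (R2) now give the three conjuncts and then the axiom.

**Conclusion.** Every theorem of **D** is valid, hence provable in **I**. Cutting against $\{-\top\}$ or $\{+\bot\}$ preserves validity, so a left side $\top$ or a right side $\bot$ may be omitted, as in Lorenzen's formulation. In particular, a derivation of $\top\preccurlyeq\bot$ would make the empty sequent provable. But the axioms of **I** are non-empty, and its rules preserve non-emptiness. So **D** is consistent. ∎

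**Remark.** For consistency alone, read "provable" as "non-empty". Then weakening, (R1), (R2) and Lemma 1 are trivial, and **I** is not needed. Clause (2) says that $\varnothing\in[X]$ exactly when no $Y\prec X$ has $\varnothing\in[Y]$. This is a Gödel–Gentzen negative version of Fitch's truth definition. Moreover, a derivation mentions only finitely many orders, so these may be taken to be natural numbers.

## 6. A variant using only inductive definitions

The proof is complete. Its only step outside Lorenzen's own means is the recursive definition (2). The following proof of Lemma 2 avoids that step. It is a compressed form of the reduction idea in Gentzen's first consistency proof and in Novikov's work; see [CN, C].

*Second proof of Lemma 2.* Generate the valid sets inductively by a single rule:

> $\Gamma$ is valid if there are $X\in\Gamma$ and $Y\prec X$ such that $\Gamma,Z$ is valid for all $Z\prec Y$.

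Induction on this definition shows that validity passes to supersets. It also gives (V4): apply (R2) to $Y$, then (R1) to $X$.

Write $\Gamma\Vdash Y$ when $\Gamma,Z$ is valid for all $Z\prec Y$.

*(a) If $X\in\Gamma$, then $\Gamma\Vdash X$.* Induct on $X$. For $Y\prec X$, the induction hypothesis gives $\Gamma,Y\Vdash Y$, so $\Gamma,Y$ is valid by the rule.

*(b) If $\Gamma\Vdash X$ and $\Gamma,X$ is valid, then $\Gamma$ is valid.* Induct on $X$, and within this on the derivation of $\Gamma,X$, for all $\Gamma$ at once. The last step has $X'\in\Gamma\cup\{X\}$ and $Y\prec X'$ with $\Gamma,X\Vdash Y$. The inner hypothesis, applied to $\Gamma,Z$ for each $Z\prec Y$, gives $\Gamma\Vdash Y$. If $X'\in\Gamma$, apply the rule. If $X'=X$, then $\Gamma,Y$ is valid because $\Gamma\Vdash X$, and the outer hypothesis applies to $Y$.

Property (V3) says that $\Gamma,X^*$ is valid exactly when $\Gamma\Vdash X$. For unlisted $X$ this is the definition of $\Vdash$. Let $X$ be listed, so that it is the only objection to $X^*$. If $\Gamma\Vdash X$, the rule makes $\Gamma,X^*$ valid. Conversely, let $\Gamma,X^*$ be valid and $Y\prec X$. By (a), $\Gamma,X,Y$ is valid, that is, $\Gamma,Y\Vdash X^*$. By (b), $\Gamma,Y$ is valid.

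Given (V3), statement (a) yields (V1) and statement (b) yields (V2). ∎

## 7. Two consequences

**Corollary 1.** *A sequent is provable if and only if it is valid. Hence cut is admissible in* **I***.*

*Proof.* It remains to check that the rules of **I** preserve validity. Weakening and the logical rules do so by (V1)–(V3). For the ω-rule, every closed instance of the conclusion is a closed instance of a premiss. For the rule of constants, corresponding closed instances of $\Gamma$ and $\Gamma/a$ have the same unfolding. Now use (V2). ∎

**Corollary 2** (compare [F] and [L, §8])**.** *Let $0<\nu<\mu$, and let $y,z$ have types $\nu(0),\mu(0)$. Then* **D** *remains consistent when the negation of the reducibility axiom*
$$R:\quad\forall z\,\exists y\,\forall x\,(zx\leftrightarrow yx)$$
*is added. In particular $R$ is not derivable.*

*Proof.* Enumerate the closed terms of type $\nu(0)$ as $a_1,a_2,\dots$. Add prime formulas $K(s)$, for $s$ of type $0$, with rank $(\nu,1)$. Allow them inside an abstract only if its order exceeds $\nu$, so that the terms of type $\nu(0)$ are unchanged. Add to the table the claim $+K(n)$, with the single objection $+(a_nn)^\circ$, which has lower rank.

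Read "provable" as "non-empty". Unfolding an application still lowers its rank, so Lemma 2 holds. The verification in §5 also stands. In comprehension, $K$ can enter only through a parameter of order above $\nu$, so the witness is a legitimate abstract. In extensionality, $K(n)$ is treated like a numerical sentence.

By (V1) and (V3), both $\{+K(n),+a_nn\}$ and $\{-K(n),-a_nn\}$ are valid. Let $d=\lambda x.K(x)$, of type $\mu(0)$. Then $\{+(dn\leftrightarrow a_nn)\}$ is valid for every $n$. Applying (R1), (R2) and (R1) shows that $\{+R\}$ is valid. So all theorems of **D** together with the axiom $\top\preccurlyeq\neg R$ are valid, while the empty sequent is not. ∎
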